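\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\FB}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\GF}{gf}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title{Injectivity of the characteristic map for the holonomy groupoid of a foliation}
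\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacDonald defined a characteristic map for the transverse frame holonomy groupoid of a transversely orientable foliation. We construct this map for every foliation, with values in the de Rham cohomology of the holonomy groupoid itself. We then prove that, for each $q\geq1$, it is injective on $H^*(WO_q)$ for some codimension $q$ foliation of a closed $(q+2)$-manifold. The framed version is injective on $H^*(W_q)$ for the same foliation. In particular, Bott's vanishing theorem for the holonomy groupoid is sharp, and every secondary class, rigid or not, is nontrivial.
\end{abstract}

\section{Introduction}

The characteristic classes of foliations were lifted to \'etale groupoids in \cite{CM,CrM}, and to the full holonomy groupoid by MacDonald \cite{Mac}. In this paper we determine which relations hold universally among the classes on the full groupoid.

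Let $(M,\FF)$ be a smooth foliated manifold of codimension $q$, with normal bundle $N$. By Bott's vanishing theorem, a Bott connection and a metric on $N$ define a map from the truncated Weil algebra $WO_q$ to the differential forms on $M$ \cite{Bott}. The image of $H^*(WO_q)$ comprises the Pontryagin classes and the secondary classes of $\FF$. When $N$ is framed, the map extends to a larger algebra $W_q$.

Let $\GG$ be the holonomy groupoid, and let $\GG_1$ be the groupoid of its action on the frames of $N$. Following \cite{Mac}, we write $H^*_{dR}$ for the cohomology of the Bott--Shulman--Stasheff complex of differential forms on the nerve of a groupoid \cite{BSS}. For oriented $N$, MacDonald proved Bott's vanishing theorem for $\GG_1$ and obtained a map
\[
\psi:H^*(WO_q)\to H^*_{dR}(\GG_1/\mathrm{SO}(q)).
\]
He noted that pulling back by a metric on $N$ gives a cochain map to the complex of $\GG$ only if the metric is holonomy invariant, and he left open the problem of passing to $\GG$ in general. Section \ref{sc3} solves this problem by standard simplicial methods.

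\begin{thm}\label{thmA}
For any foliation of codimension $q$, a Bott connection and a metric on $N$ determine explicit cochain maps inducing
\[
\chi:H^*(WO_q)\to H^*_{dR}(\GG),\qquad \chi_1:H^*(W_q)\to H^*_{dR}(\GG_1).
\]
These do not depend on the choices, and $\chi$ restricts to Bott's map on $M$. If $N$ is oriented, the projection induces an isomorphism $H^*_{dR}(\GG)\cong H^*_{dR}(\GG_1/\mathrm{SO}(q))$ which carries $\chi$ to $\psi$.
\end{thm}

Our main result, proved in Sections \ref{sc4} and \ref{sc5}, is that nothing more vanishes in general.

\begin{thm}\label{thmB}
For every $q\geq1$ there is a transversely oriented $C^\infty$ foliation of codimension $q$, on a closed manifold of dimension $q+2$, for which both $\chi$ and $\chi_1$ are injective.
\end{thm}

The manifold is an $S^q$-bundle over a surface, and the leaves are transverse to the fibres. In the de Rham cohomology of its holonomy groupoid, all Pontryagin monomials of degree at most $2q$ are linearly independent, so the bound in MacDonald's vanishing theorem is attained by every monomial it permits. Every nonzero secondary class of $H^*(WO_q)$ is also nonzero there. It follows by restriction that $H^*(WO_q)$ injects into $H^*_{dR}(\Gamma_q)$, where $\Gamma_q$ is Haefliger's groupoid of germs of diffeomorphisms of $\RB^q$.

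Earlier nonvanishing theorems, such as those of Thurston \cite{Th72}, Heitsch \cite{Hei}, Baker \cite{Bak} and Hurder \cite{Hur}, concern $H^*(M)$. They imply nonvanishing in $H^*_{dR}(\GG)$ or $H^*_{dR}(\GG_1)$, but they cover only part of $H^*(WO_q)$ and $H^*(W_q)$. As \cite{Hur} records, they give only partial results on Pontryagin monomials of degree greater than $q+2$, and they give no nonzero rigid secondary class in $H^*(WO_q)$. Haefliger identified $H^*(WO_q)$ with the cohomology of those cochains on $\Gamma_q$ that depend smoothly on jets \cite{Hae,AC}. The cochains in Theorem \ref{thmB} are subject to no such condition.

We do not prove that $H^*(WO_q)$ injects into the singular cohomology of $B\Gamma_q$. To our knowledge this stronger, classical problem remains open. Our groupoid is not Hausdorff, so the simplicial de Rham theorem does not apply to it, and our proof uses the failure of the Hausdorff property.

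The proof has two parts. In Section \ref{sc4} we integrate cycles of the Lie algebra of polynomial vector fields to sequences of chains of local diffeomorphisms, which have few terms and are cycles up to extremely small errors. This is an archimedean analogue of Lazard's comparison between $p$-adic groups and their Lie algebras \cite{Laz}. Its use of dyadic approximation in functorial resolutions was suggested by work of Clausen and Scholze \cite{Sch}. In Section \ref{sc5} we place all these chains inside finitely many diffeomorphisms, in such a way that no smooth cochain detects the errors. The idea of interleaving two maps in order to compare the values of a local operator comes from the nonlinear Peetre theorem \cite{Slo}.

\section{Background}\label{sc2}

\subsection{Truncated Weil algebras and Gelfand--Fuks cohomology}

Set
\[
W_q:=\Lambda(h_1,\dots,h_q)\otimes\RB[c_1,\dots,c_q]/(\text{degree}>2q),\qquad \deg c_i=2i,\quad dh_i=c_i.
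\]
The subalgebra $WO_q$, written $\underline{WO}_q$ in \cite{Mac}, is generated by all the $c_i$ and by the $h_i$ with $i$ odd. For two connections on a rank $q$ bundle, let $T_i(\nabla,\nabla')$ be the usual transgression form, whose differential is $\Tr(R^\nabla)^i-\Tr(R^{\nabla'})^i$. Suppose that all products of more than $q$ entries of the curvature $R^\nabla$ vanish. Then
\begin{equation}\label{cw}
c_i\mapsto\Tr(R^\nabla)^i,\qquad h_i\mapsto T_i(\nabla,\nabla')
\end{equation}
defines a homomorphism of differential graded algebras on $W_q$ if $\nabla'$ is flat, and on $WO_q$ if $\nabla'$ preserves a metric.

For a Lie algebra $\hf$, let $C_*(\hf)=\Lambda^*\hf$ be the Chevalley--Eilenberg complex, with $\partial(x\wedge y)=-[x,y]$. Let $\gf$ be the Lie algebra of real polynomial vector fields on $\RB^q$. A monomial vector field of degree $d$ has \emph{weight} $d-1$. The weight zero subcomplex $C_*(\gf)_0$ is finite dimensional. On each other weight space, exterior multiplication by the Euler field, divided by plus or minus the weight, is a contracting homotopy.

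\begin{thm}[Gelfand--Fuks, {\cite[\S2.2]{Fuks}}]\label{gf}
Let $\theta(x):=-Dx(0)$ for $x\in\gf$. The formulae \eqref{cw}, with $\nabla=d+\theta$ and $\nabla'=d$, define a quasi-isomorphism $\GF$ from $W_q$ to the dual of $C_*(\gf)_0$.\qed
\end{thm}

\subsection{De Rham cohomology of Lie groupoids}

Let $\GG$ be a Lie groupoid, not necessarily Hausdorff, and let $\GG^{(n)}$ be its manifold of composable $n$-tuples. Then $H^*_{dR}(\GG)$ is the total cohomology of the double complex $\Omega^*(\GG^{(*)})$. A \emph{simplicial form} is a sequence of forms on the manifolds $\Delta^n\times\GG^{(n)}$ which is compatible with the face maps. Simplicial forms make up a differential graded algebra $\Omega^*_\Delta(\GG)$.

\begin{thm}[{\cite[Theorem 2.3]{Dup}}]\label{dupont}
Integration over the simplices is a chain homotopy equivalence from $\Omega^*_\Delta(\GG)$ to the total complex of $\Omega^*(\GG^{(*)})$.\qed
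\end{thm}

Dupont's homotopies involve only the simplex coordinates and the face maps, so no separation axiom is needed here. Throughout, the holonomy groupoid of a foliation consists of leafwise paths modulo equality of their germs of holonomy \cite{Win}.

\subsection{Bar complexes of Lie algebras}

For a Lie algebra $\hf$ over $\QB$, let $B_n(\hf)$ be the rational vector space with basis the symbols $[x_1|\cdots|x_n]$, $x_i\in\hf$. By Yoneda's lemma, $B_n$ is a projective functor of $\hf$, and a natural map $B_n\to B_m$ is a finite linear combination of $m$-tuples of Lie polynomials. The same holds on the category of finite dimensional nilpotent algebras of class less than $K$, with Lie polynomials taken modulo terms of degree at least $K$.

A group law $*$ on $\hf$ gives the bar differential
\[
[x_1|\cdots|x_n]\mapsto[x_2|\cdots|x_n]+\sum_{i=1}^{n-1}(-1)^i[\cdots|x_i*x_{i+1}|\cdots]+(-1)^n[x_1|\cdots|x_{n-1}].
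\]
We write $\partial_0$ for this map when $*$ is addition, and $\partial$ when $*$ is the Baker--Campbell--Hausdorff product. Put $\Lambda[x_1|\cdots|x_n]:=\frac1{n!}x_1\wedge\dots\wedge x_n$.

\begin{lemma}\label{wall}
There is a natural splitting $(B,\partial_0)=\bigoplus_iB^{(i)}$ in which $B^{(i)}$ is a resolution of $\Lambda^i\hf$, starting in degree $i$, with augmentation $\Lambda$. There is also a natural differential $\partial'$ on $B$ such that $\partial'-\partial_0$ lowers $i$ and $\Lambda:(B,\partial')\to C_*(\hf)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The Eulerian idempotents split $(B,\partial_0)$ into subcomplexes $B^{(i)}$ which vanish below degree $i$, and the alternating $i$-chains lie in $B^{(i)}$ \cite[\S4.5]{Lod}. The homology of the additive group $\hf$ is $\Lambda^*\hf$, and it is represented by alternating chains. This proves the first claim. Wall's construction \cite{Wall} assembles projective resolutions of the terms of a complex into a resolution of the complex, and this gives $\partial'$.
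\end{proof}

Let $\hat B(\hf)$ be the bar complex of the enveloping algebra $U\hf$ with trivial coefficients, completed at the augmentation ideal. Define $\mu[x_1|\cdots|x_n]:=e^{x_1}\otimes\dots\otimes e^{x_n}$, and let $\alt:C_*(\hf)\to\hat B(\hf)$ be the signed sum over permutations.

\begin{thm}[{\cite{Pic}, \cite[\S5]{SW}}]\label{nilp}
If $\hf$ is a finite dimensional nilpotent Lie algebra over $\QB$, then $\mu:(B(\hf),\partial)\to\hat B(\hf)$ and $\alt:C_*(\hf)\to\hat B(\hf)$ are quasi-isomorphisms.\qed
\end{thm}

\section{Characteristic map for foliated manifolds}\label{sc3}

Fix a Bott connection $\nabla$ and a metric $\gamma$ on $N$. Let $p_0,\dots,p_n:\GG^{(n)}\to M$ be the vertex maps. Linear holonomy identifies the bundles $p_i^*N$ with one another. On their common pullback to $\Delta^n\times\GG^{(n)}$, set
\[
\nabla^{(n)}:=\sum_it_i\,p_i^*\nabla,\qquad\gamma^{(n)}:=\sum_it_i\,p_i^*\gamma.
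\]
Let $\nabla^o$ be the average of $\nabla^{(n)}$ and its adjoint with respect to $\gamma^{(n)}$. This is a metric connection. All these data are compatible with the face maps. Over $\GG_1$ we also have the flat connection defined by the tautological frame.

\begin{prop}\label{charmap}
The formulae \eqref{cw}, applied to $\nabla^{(n)}$ together with $\nabla^o$ or with the tautological flat connection, define homomorphisms
\[
\Psi:WO_q\to\Omega^*_\Delta(\GG),\qquad\Psi_1:W_q\to\Omega^*_\Delta(\GG_1).
\]
The induced maps on cohomology do not depend on $\nabla$ or $\gamma$.
\end{prop}

\begin{proof}
Near a point of $\GG^{(n)}$, choose transverse coordinates at one vertex and carry them to the others by holonomy. They all pull back to the same functions $z^1,\dots,z^q$. In the frame $\partial/\partial z$, the matrix of each $p_i^*\nabla$ lies in the differential ideal generated by the $dz^j$. Hence so do the matrix and the curvature of $\nabla^{(n)}$, and any product of more than $q$ curvature entries vanishes. The same argument applies to a linear path between two choices of $(\nabla,\gamma)$. Integration along that path gives a cochain homotopy.
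\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\chi$ and $\chi_1$ be induced by $\Psi$ and $\Psi_1$, followed by integration over the simplices. For $n=0$, the construction of $\Psi$ is Bott's.

If $N$ is oriented, $\GG_1^{(n)}/\mathrm{SO}(q)$ is the bundle $\pi$ of metrics on $p_n^*N$. MacDonald's map is given by the construction of $\Psi$ with the tautological metric in place of $\gamma^{(n)}$. The metrics $\gamma^{(n)}$ define sections
\[
\sigma:\Delta^n\times\GG^{(n)}\to\Delta^n\times\GG_1^{(n)}/\mathrm{SO}(q)
\]
compatible with the face maps. Thus $\sigma^*$ acts on simplicial forms, and it carries MacDonald's forms to ours. We have $\pi\sigma=\id$. Linear interpolation of metrics is a homotopy from $\sigma\pi$ to $\id$, again compatible with the face maps. So $\pi^*$ and $\sigma^*$ are inverse on cohomology, and Theorem \ref{dupont} completes the proof.
\end{proof}

Proposition \ref{charmap} applies equally to any groupoid of germs of diffeomorphisms of $\RB^q$. For such groupoids we always use the Euclidean connection and metric.

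\section{Asymptotic cycles}\label{sc4}

\subsection{The complex of asymptotic chains}

We work with families indexed by $k\in\mathbb N$, and we freely discard finitely many members. A family of numbers is \emph{moderate} if it is $O(2^{Ck})$ for some $C$, and \emph{negligible} if it is $O(2^{-Ck})$ for every $C$. Let $\FB\supset\RB$ be the ring of moderate real families modulo negligible ones. We may also use any index set that maps to $\mathbb N$ with finite fibres, with estimates uniform over the fibres. Nothing in this subsection or the next changes in that generality.

For $x=\sum x_\nu\nu$, written in the monomial basis of $\gf$ or of $\Lambda^n\gf$, put $\|x\|_R:=\sum|x_\nu|R^{\deg\nu}$, where $\deg$ is the total polynomial degree. For $R\geq1$ we have
\begin{equation}\label{norms}
\|x\|_R^2\leq\|x\|_1\|x\|_{R^2},\qquad\|[x,y]\|_R\leq C\|x\|_{2R}\|y\|_{2R}.
\end{equation}
A family in $\gf$ is \emph{small} if $\|x\|_{2^{ck}}\leq2^{-ck}$ for some $c>0$. Two small families are \emph{close} if $\|x-x'\|_1$ is negligible. By \eqref{norms}, $\|x-x'\|_{2^{ck/2}}$ is then negligible too.

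\begin{defn}
An \textbf{admissible $n$-chain} is a family of real linear combinations $\sum a_\sigma[\sigma]$, $\sigma\in\gf^n$, with $k^{O(1)}$ terms, moderate \textbf{mass} $\sum|a_\sigma|$, and uniformly small entries. Let $\MM_n$ be the space of admissible $n$-chains modulo the subspace of \textbf{negligible chains}. This subspace is spanned by the admissible chains of negligible mass, and by the differences $\sum a_\sigma[\sigma]-\sum a_\sigma[\sigma']$ of admissible chains in which $\sigma$ and $\sigma'$ are uniformly close.
\end{defn}

By \eqref{norms}, every natural map $B_n\to B_m$ acts on $\MM$. In particular $\partial_0$ and $\partial'$ do.

We often meet constructions that depend on an integer $K$. Their number of terms, their coefficients and their loss of radius in \eqref{norms} are bounded by some constant $C_K$. To let $K\to\infty$ \emph{slowly} means to take $K=K(k)\to\infty$ with $C_{K(k)}\leq k$. Such constructions then act on $\MM$. Moreover, Lie polynomials whose terms have degree at least $K(k)$ take negligible values on small families. For example, let $x*y$ be the Baker--Campbell--Hausdorff series truncated at a slowly growing order. This makes $\MM$ a simplicial vector space. Unless we say otherwise, $\MM$ carries the resulting differential $\partial$.

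Let $E(x)$ be the time $-1$ flow of $x$. For small $x$ and $y$, on any fixed complex ball, $E(x)-\id$ is $O(2^{-ck})$ and $E(x)E(y)-E(x*y)$ is negligible. By Cauchy's estimates the same holds for all derivatives.

\subsection{Comparison with Gelfand--Fuks cohomology}

Let $g_1,\dots,g_n$ be maps close to the identity on a ball about $0$, and put $g_{in}:=g_{i+1}\cdots g_n$. For $t\in\Delta^n$, define a point $\xi(t)$ near $0$, and a frame $a(t)$ at that point, by
\begin{equation}\label{bary}
\sum_it_i\,g_{in}(\xi(t))=0,\qquad a(t):=\sum_it_i\,Dg_{in}(\xi(t))^{-1}.
\end{equation}
The point $t$, the germs of $(g_1,\dots,g_n)$ at $\xi(t)$, and the frame $a(t)$ define a smooth $n$-simplex on which simplicial forms can be integrated. This construction is compatible with faces. For $w\in W_q$ of degree $n$, let $F_w(g_1,\dots,g_n)$ be the integral of $\Psi_1(w)$. By Stokes' theorem, $w\mapsto F_w$ is a cochain map. Each $F_w$ is a smooth function of the $g_i$, Lipschitz in the $C^4$ norm. Taking $g_i=E(x_i)$, we obtain a functional $F_w:\MM_n\to\FB$.

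\begin{lemma}\label{leading}
We have $F_w(E(x_1),\dots,E(x_n))=\frac1{n!}\GF(w)(x_1,\dots,x_n)+O(|x|^{n+1})$.
\end{lemma}

\begin{proof}
Write $O(j)$ for terms of order $j$ in $x$. Let $\hat x$ be the lift of a vector field $x$ to the frame bundle, let $\alpha=a^{-1}da$, and let $e$ be the standard frame at $0$. Put $v_i=-(x_{i+1}+\dots+x_n)$ and $v(t)=\sum t_iv_i$. Then $g_{in}=\id+v_i+O(2)$, and $f(t):=(\xi(t),a(t))$ equals $e-\hat v(t)_e+O(2)$.

The connection form is $A=\sum t_if^*g_{in}^*\alpha=v^*\theta+O(2)$. Since $\sum dt_i=0$, we also have
\[
dA=\sum_idt_i\wedge f^*L_{\hat v_i}\alpha+f^*d\alpha+O(3).
\]
To second order, this is the pullback by $v$ of the constant $2$-form
\[
(x,y)\mapsto\big(-(L_{\hat x}\alpha)(\hat y)+(L_{\hat y}\alpha)(\hat x)+d\alpha(\hat x,\hat y)\big)_e=\alpha_e([\hat x,\hat y])=d\theta(x,y).
\]
The form $\Psi_1(w)$ is a polynomial in $A$ and $dA$, so it equals $v^*\GF(w)+O(n+1)$. Finally, $v$ is an affine simplex with consecutive edges $x_1,\dots,x_n$.
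\end{proof}

\begin{thm}\label{lazard}
The functionals $F_w$ induce isomorphisms $H_n(\MM)\cong\Hom(H^n(W_q),\FB)$.
\end{thm}

\begin{proof}
Let $\EE_n$ consist of the families $\lambda\in\Lambda^n\gf$ with $\|\lambda\|_{2^{ck}}$ moderate for some $c>0$, modulo those with $\|\lambda\|_1$ negligible. We treat the differentials $\partial_0$, $\partial'$ and $\partial$ in turn.

\emph{Step 1: the map $\Lambda:(\MM,\partial_0)\to(\EE,0)$ is a quasi-isomorphism.}
Given finitely many admissible chains or elements of $\EE$, choose one $c$ that serves for all of them. Discard all but the first $D$ monomials of $\gf$, ordered by degree, where $D\to\infty$ slowly. This linear projection changes our data negligibly. Identify the span of the remaining monomials $\nu$ with $\RB^D$ using the basis
\[
e_\nu:=2^{-ck(1+\deg\nu)/2}\,\nu.
\]
The entries of our chains now lie in $[-1,1]^D$. By \eqref{norms}, negligible quantities remain negligible in these coordinates. Conversely, vectors with coordinates at most $k$ are small.

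Define a linear map $s$ by sending $e_{\nu_1}\wedge\dots\wedge e_{\nu_n}$ to the signed sum of the permutations of $[e_{\nu_1}|\cdots|e_{\nu_n}]$. For $\lambda\in\EE_n$, the chain $s\lambda$ is an admissible cycle with $\Lambda s\lambda=\lambda$. This proves surjectivity.

For injectivity, regard $[x_1|\cdots|x_n]$ as the simplex with vertices $v_l=x_1+\dots+x_l$, $0\leq l\leq n$, taken modulo translation. Let $\lfloor\cdot\rfloor_i$ denote rounding down to $2^{-i}\ZB^D$. Let $\rd_i[x_1|\cdots|x_n]$ be the average, over $t\in[0,1)^D$, of the simplex with vertices $\lfloor v_l+t\rfloor_i$. This average does not change when all the $v_l$ are translated, so $\rd_i$ is a chain map.

Averaging the prism between $\lfloor v_l+t\rfloor_i$ and $\lfloor v_l+t\rfloor_{i-1}$ gives a homotopy from $\rd_i$ to $\rd_{i-1}$. Each entry of a simplex in this prism is a point of $2^{-i}\ZB^D$ within $2^{2-i}$ of $0$ or of some $x_l$. The averaged prism therefore has mass at most $n+1$, and its number of terms is bounded in terms of $n$ and $D$. Summing over $1\leq i\leq j$, we obtain
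\[
\rd_j-\rd_0=\partial_0h+h\partial_0,
\]
where $h$ preserves admissibility provided $j\leq k^2$. Moving the entries of a simplex by $\delta$ changes the roundings only for a set of $t$ of measure $O(D2^j\delta)$.

Now let $z$ be admissible, with $\partial_0z$ negligible and $\Lambda z=0$ in $\EE$. Let $\delta$ bound the distances between the close pairs in $\partial_0z$. Choose $j\leq k^2$ so that both $2^{-j}$ and $2^j\delta$ are negligible. Then $\rd_jz-z$ is a negligible chain, while $h\partial_0z$ and $\rd_0\partial_0z$ have negligible mass. Hence $z$ is homologous in $\MM$ to $\rd_0z$, and $\Lambda\rd_0z$ has negligible coordinates.

The entries of $\rd_0z$ lie in the finite set $\ZB^D\cap[-2,2]^D$. On the real bar complex of $\ZB^D$, the identity is chain homotopic to $s\Lambda$. On simplices with entries in our finite set, such a homotopy has bounds depending only on $n$ and $D$. Since $D\to\infty$ slowly, $\rd_0z$ is homologous in $\MM$ to $s\Lambda\rd_0z$, which has negligible mass.

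\emph{Step 2: the differential $\partial'$.}
Give $\EE$ the Chevalley--Eilenberg differential. Filter $(\MM,\partial')$ using the splitting of Lemma \ref{wall}, and filter $\EE$ by degree. The associated graded map of $\Lambda$ is the map of Step 1, so $\Lambda:(\MM,\partial')\to\EE$ is a quasi-isomorphism. The contracting homotopy of the nonzero weights acts on $\EE$. Thus $\EE$ is homotopy equivalent to $C_*(\gf)_0\otimes\FB$. By Theorem \ref{gf}, the functionals $\GF(w)\circ\Lambda$ identify $H_n(\MM,\partial')$ with $\Hom(H^n(W_q),\FB)$.

\emph{Step 3: the differential $\partial$.}
Fix $K$, and work with nilpotent algebras of class less than $K$. By Lemma \ref{wall} and Theorem \ref{nilp}, $(B,\partial')$ and $(B,\partial)$ are complexes of projective functors that map quasi-isomorphically to $\hat B$. There are therefore a natural homotopy equivalence $\Phi:(B,\partial')\to(B,\partial)$ and a natural homotopy $H$ with
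\begin{equation}\label{htpy}
\mu\Phi-\alt\circ\Lambda=\partial H+H\partial'.
\end{equation}
In degrees at most $n+1$, represent $\Phi$, its homotopy inverse and the two accompanying homotopies by Lie polynomials. Their defining identities hold up to changes of the entries by terms of degree at least $K$. Letting $K\to\infty$ slowly, we obtain an isomorphism $\Phi:H_n(\MM,\partial')\to H_n(\MM,\partial)$.

It remains to compute $F_w\circ\Phi$ for a cocycle $w$. The Taylor series of $F_w(E(x_1),\dots,E(x_n))$ has the form $\hat F(e^{x_1}\otimes\dots\otimes e^{x_n})$ for a unique linear functional $\hat F$ on $(U\gf)^{\otimes n}$. Since $F_w$ is a cocycle, $\hat F$ vanishes on boundaries. By Lemma \ref{leading}, $\hat F\circ\alt=\GF(w)$.

The enveloping algebra of a free nilpotent Lie algebra of class $K-1$ is free in degrees less than $K$. So $H$, truncated at this degree, is a polynomial expression that can be evaluated on $\gf$. Applying $\hat F$ to \eqref{htpy} gives
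\[
F_w(\Phi[x])=\GF(w)(\Lambda[x])+(\hat FH)(\partial'[x])+O(C_K|x|^K),
\]
where $\hat FH$ is a polynomial function with bounds depending only on $K$. Summed over a cycle of $(\MM,\partial')$, the last two terms are negligible as $K\to\infty$ slowly. Hence $F_w\circ\Phi=\GF(w)\circ\Lambda$ on homology, and Step 2 applies.
\end{proof}

\subsection{Twisting by rotations}

Chains close to the identity have trivial normal bundle. To detect all of $H^*(WO_q)$ we must allow rotations as well.

Let $\mathbb T$ be the standard maximal torus of $\mathrm{SO}(q-1)$. It has rank $r=\lfloor(q-1)/2\rfloor$ and fixes the last basis vector $e_q$. Take the $r$ standard generators of its Lie algebra $\mathfrak t$, each scaled to have period $1$. Let $X_1,\dots,X_J$ be a list in which each generator occurs $j$ times, so that $J=rj$.

Define a two dimensional simplicial set $S_k$, with an \emph{angle} $\varphi$ attached to each edge, as follows. The vertices are $0,\dots,k$. At the vertex $m$ there is a loop $a_m$ of angle $2^{-m}$. For $m\geq1$ there are edges $b_m,b_m',b_m''$ from $m-1$ to $m$, of angles $0$, $2^{-m}$, $2^{1-m}$. Degenerate edges have angle $0$. Listed by their edges $(01,12;02)$, the nondegenerate triangles are
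\[
(b_m,a_m;b_m'),\quad(b_m',a_m;b_m''),\quad(a_{m-1},b_m;b_m''),\quad(a_0,a_0;a_0),\quad(a_k,a_k;a_k).
\]
The angles form a cocycle modulo $\ZB$, except on the last triangle, where the defect is $2^{-k}$.

On a simplex of $S_k$, let $\varphi_{il}=-\varphi_{li}$ be the angles of the edges. Let $\kappa_{ilm}$ be the smallest representative of $\varphi_{il}+\varphi_{lm}+\varphi_{mi}$ modulo $\ZB$. The functions $\varphi_{il}-\sum_mt_m\kappa_{ilm}$ satisfy the cocycle identity modulo $\ZB$, and they are compatible with faces and degeneracies. They define a circle bundle on $S_k$ which has, over each simplex, one trivialisation for each vertex. Average the corresponding flat connections with weights $t_i$. The curvature $u$ of the result integrates to $\pm2^{-k}$ over the last triangle and to $0$ over the others.

Put $\BB_k:=S_k^J$. The $J$ circle bundles, acting through $X_1,\dots,X_J$, give a rank $q$ bundle $V$ on $\BB_k$. It has transition functions $\rho_{il}(t)\in\mathbb T$, and a metric connection $\nabla^V$ of curvature $\sum u_lX_l$, where $u_l^2=0$. Each edge $e$ of $\BB_k$ carries the rotation $\rho_e:=\exp\sum\varphi_l(e)X_l$.

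Define $\MM_n(\BB)$ in the same way as $\MM_n$, using symbols $(b;x_1,\dots,x_n)$ in which $b$ is an $n$-simplex of $\BB_k$. Close symbols are required to have the same $b$. If $e_1,\dots,e_n$ are the consecutive edges of $b$, the symbol represents the maps $g_i=\rho_{e_i}E(x_i)$. Faces are defined by composing these maps. This is well defined modulo negligible chains, because rotations preserve smallness and the defects are flows of small vector fields.

Replace \eqref{bary} by
\begin{equation}\label{bary2}
\sum_it_i\,\rho_{ni}(t)\,g_{in}(\xi(t))=0,\qquad a(t):=\sum_it_i\,Dg_{in}(\xi(t))^{-1}\rho_{in}(t).
\end{equation}
Then $a(t)$ identifies $V$ with the normal bundle along the simplex, compatibly with faces. We may therefore apply \eqref{cw} to the pair $(\nabla^{(n)},\nabla^V)$. This defines forms on the simplex for all $w$ in the differential graded algebra
\[
\WW:=\RB[u_1,\dots,u_J]/(u_l^2)\otimes W_q,\qquad dh_i=c_i-\Tr\Big(\sum u_lX_l\Big)^i.
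\]
Their integrals $F_w$ are uniformly Lipschitz in the $g_i$, and they give a cochain map from $\WW$ to the $\FB$-valued cochains on $\MM(\BB)$. For $J=0$ this is the previous construction.

\begin{prop}\label{twisted}
The functionals $F_w$ induce isomorphisms $H_n(\MM(\BB))\cong\Hom(H^n(\WW),\FB)$.
\end{prop}

\begin{proof}
Filter $\MM(\BB)$ by the skeleta of $\BB_k$, and filter $\WW$ by degree in the $u_l$, each of which has degree $2$. The pairing respects these filtrations, since the $u_l$ are pulled back from $\BB_k$. It suffices to show that the pairing is perfect on the second pages of the spectral sequences.

Over a nondegenerate $p$-simplex $b$, change coordinates at its $i$th vertex by the rotation of the edge $0i$. All the maps $g_i$ then become flows of small vector fields, and the complex over $b$ becomes the product of $\Delta^p$ with $\MM$. Apply the Eilenberg--Zilber theorem, and Theorem \ref{lazard} with the pairs $(k,b)$ as index set. We find that $E^1_{p,*}$ consists of the moderate $p$-chains of $\BB_k$, modulo negligible ones, with coefficients in $H^*(W_q)^*$. Its elements are represented by sums of products $b\times y$, with $y$ a cycle in the fibre.

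Let $w$ be a cocycle of $W_q$. Its differential in $\WW$ lies in the ideal generated by the $u_l$, and so it vanishes over any segment in $\Delta^p$. By Stokes' theorem, the integral of $w$ over $\{t\}\times y$ is independent of $t\in\Delta^p$, up to a negligible error. Taking $t$ to be a vertex shows that the coefficient system is constant, so $d^1$ is the ordinary boundary map. Integrating over $t$ shows that
\[
F_{u'w}(b\times y)=F_w(y)\int_bu'
\]
for every monomial $u'$ of degree $p$ in the $u_l$.

Finally, collapsing the edges $b_m,b_m',b_m''$ reduces the normalised chain complex of $S_k$ to a complex with one vertex, with loops $a_0,\dots,a_k$, and with $2$-cells whose boundaries are $a_0$, the $a_{m-1}-2a_m$, and $a_k$. Eliminate $a_k,\dots,a_0$ in turn. This gives a homotopy equivalence, by maps of moderate norm, with the span of a vertex and of a $2$-cycle in which the last triangle has coefficient $2^k$. The integral of $u$ over this cycle is $\pm1$. Taking $J$th tensor powers, the moderate homology of $\BB_k$ is dual to $\RB[u_1,\dots,u_J]/(u_l^2)$, as required.
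\end{proof}

For $q$ even, let $\wp\in\RB[c_2,c_4,\dots,c_q]$ be the polynomial giving the top Pontryagin class, which has degree $2q$. For $q$ odd, put $\wp:=0$.

\begin{lemma}\label{kernel}
If $j$ is large, the kernel of $H^*(WO_q)\to H^*(\WW)$ is contained in $\RB\wp$.
\end{lemma}

\begin{proof}
Let $A$ be the algebra of $\mathrm O(q)$-invariant polynomials on $\mathfrak{so}(q)$. It is freely generated by the $\Tr X^i$ with $i\leq q$ even. For an $A$-module $L$, put $\WW(L):=L\otimes W_q$ with $dh_i=c_i-\Tr X^i$. The inclusion $WO_q\to\WW(A)$ is a quasi-isomorphism, because $\WW(A)$ is the tensor product of $WO_q$ with an acyclic Koszul algebra. The algebra $\WW$ is obtained from $\WW(A)$ by the sequence of maps
\[
A\to A/(\wp)\to\RB[\epsilon_1,\dots,\epsilon_r]\to\RB[\epsilon_1,\dots,\epsilon_r]/(\epsilon_i^{j+1})\to\RB[u_1,\dots,u_J]/(u_l^2).
\]
Here the $\epsilon_i$ are coordinates on $\mathfrak t$, and the last map sends $\epsilon_i$ to the sum of the $j$ corresponding $u_l$.

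The second and fourth maps are inclusions of the invariants of finite groups, so they split as maps of $A$-modules. The third is an isomorphism in degrees at most $2j$, and we take $2j$ larger than the top degree of $WO_q$. It remains to consider the first map, for $q$ even. By the long exact sequence, its kernel on cohomology is $\wp H^*(WO_q)$.

Let $w$ be a cocycle of positive degree, and let $w_0$ be its part containing no $c_i$. The part of $dw$ linear in the $c_i$ is $\sum c_i\,\partial w_0/\partial h_i$, so $w_0=0$. Hence $\wp w=0$ by truncation.
\end{proof}

For $w\in WO_q$, let $F'_w$ be the integral of $\Psi(w)$ over the simplex \eqref{bary2}. It differs from $F_w$ only in using $\nabla^o$ in place of $\nabla^V$. Interpolate linearly between the two metrics and between the two connections, and then take the metric part of the interpolated connection. This gives a cochain homotopy which is uniformly Lipschitz in the $g_i$. Therefore
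\begin{equation}\label{same}
F'_w(z)=F_w(z)\quad\text{in }\FB
\end{equation}
for every cocycle $w\in WO_q$ and every cycle $z$ of $\MM(\BB)$.

\section{Injectivity of the characteristic map}\label{sc5}

For a group $G$ of compactly supported diffeomorphisms of $\RB^q$, let $\Gamma_G$ be its groupoid of germs. We show that an asymptotic cycle behaves like a true cycle of $\Gamma_G$ for some finitely generated $G$.

\begin{prop}\label{packing}
Let $z\in\MM_n(\BB)$ be a cycle, $n\geq1$. There is a finitely generated group $G$ of compactly supported $C^\infty$ diffeomorphisms of $\RB^q$ with the following properties. If $w\in WO_q$ is a cocycle and $\Psi(w)$ is exact on $\Gamma_G$, then $F_w(z)=0$. When $J=0$, the same holds for cocycles $w\in W_q$, with $\Psi_1(w)$ on the oriented frame groupoid of $\Gamma_G$.
\end{prop}

\begin{proof}
We write $B(R)$ for the ball of radius $R$ about $0$.

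\emph{Step 1: a labelled complex.}
Consider the simplices of $z_k$ and all their faces, together with those that occur in an expression of $\partial z_k$ as a negligible chain. Each of their edges consists of an edge of $\BB_k$ and a map. Identify two edges lying over the same edge of $\BB_k$ if their maps are joined by a sequence of such edges, with steps bounded by a sufficiently large negligible number. Here distance is measured in the supremum norm on a fixed large complex ball. Then identify two simplices lying over the same simplex of $\BB_k$ if their corresponding edges are identified.

There are only $k^{O(1)}$ edges, so identified maps differ negligibly. The simplices of $z_k$ generate an $n$-dimensional semi-simplicial set $Z_k$ over $\BB_k$, with $L_k=k^{O(1)}$ simplices, in which $\partial z_k$ has negligible mass. Choose a representative map $g_e$ for each edge. In every $C^l$ norm on $B(4)$ we have
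\begin{equation}\label{labels}
\rho_e^{-1}g_e-\id=O(2^{-ck}),\qquad g_{01}g_{12}-g_{02}=O(\delta_k)
\end{equation}
on edges and on triangles respectively, with $\delta_k>0$ negligible. We adjoin degeneracies freely to $Z_k$, labelling degenerate edges by the identity.

\emph{Step 2: spreading out the complex.}
For $1\leq i\leq2J+3$ and $m\geq-3$, set
\[
\lambda_i(m):=\exp\big(-(m+m_0)^{i/(2J+4)}\big),
\]
with $m_0$ large. For every $l$, both $\lambda_{i+1}(m-2)$ and $2^{-m}$ are $O(\lambda_i(m)^l)$. By the choice of $m_0$, we may assume that $\lambda_{i+1}(m-2)/\lambda_i(m)$ is uniformly as small as we wish, and that $\lambda_i(m+1)-\lambda_i(m+2)\geq\lambda_i(m)^2$.

For $1\leq i\leq J+1$, say that $y_i$ has \emph{height} $m$ if $\lambda_{2i-1}(m+1)<y_i\leq\lambda_{2i-1}(m)$. For $i\leq J$, cut each of these intervals into equal steps of length between $\lambda_{2i}(m)$ and $2\lambda_{2i}(m)$. The steps form a simplicial path $\Pi_i$.

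A vertex $v$ of $Z_k$ lies over a point of $\{0,\dots,k\}^J$. Let $\mu_1(v)\leq\dots\leq\mu_J(v)$ be the coordinates of that point in increasing order. Each $\mu_i$ varies by at most $1$ on a simplex $\tau$. Let $I_i(\tau)\subset\Pi_i$ be the subpath between $\lambda_{2i-1}(\max_\tau\mu_i-1)$ and $\lambda_{2i-1}(\min_\tau\mu_i+1)$.

Number the nondegenerate simplices $\sigma$ of $Z_k$ by integers $\#\sigma\in[0,L_k-1]$. Let $Q$ be the cube $[0,L_k-1]^{n+1}$, with coordinates $x_0,\dots,x_n$, regarded as a product of simplicial paths. Define
\[
A_\tau:=\prod_{i\leq J}I_i(\tau)\times\bigcup_{\sigma\geq\tau}\{x\in Q:x_{\dim\sigma}=\#\sigma\},
\]
where $\sigma\geq\tau$ means that $\tau$ is $\sigma$ or an iterated face of $\sigma$. Then $A_\sigma\subset A_\tau$ whenever $\sigma\geq\tau$.

Sliding the coordinate $x_{\dim\tau}$ to $\#\tau$ retracts the union of hyperplanes onto one of them. Hence the augmented cellular chain complex of $A_\tau$ has a contracting homotopy of moderate $\ell^1$ norm. Using these homotopies successively, we obtain a chain map of moderate norm
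\[
C_*(Z_k)\to\bigoplus_\tau\tau\otimes C_*(A_\tau)
\]
which is a right inverse to the projection. Follow it by the shuffle map. This sends $z_k$ to a chain $z_k'$ of the simplicial set $Y_k:=\bigcup_\tau\tau\times A_\tau$. The mass of $z_k'$ is moderate, the mass of $\partial z_k'$ is negligible, and $z'_k$ projects to $z_k$ plus degenerate simplices. Each edge of $Y_k$ takes the label of its projection to $Z_k$.

For a vertex of $Y_k$ with coordinates $(y_1,\dots,y_J,x)$, put
\[
y_{J+1}:=\lambda_{2J+1}(k)-\lambda_{2J+2}(k)\sum_lx_lL_k^l,\qquad s:=y_1+\dots+y_{J+1},\qquad\varepsilon_k:=\lambda_{2J+3}(k).
\]
We call $s$ the \emph{site} of the vertex, and we attach to it the chart $\iota_s(\xi):=se_q+\varepsilon_k\xi$. For large $k$, the height of $y_{J+1}$ is $k$. The heights $m_i$ of the $y_i$ satisfy $m_{i'}\geq m_i-2$ whenever $i'>i$.

Suppose that two tuples $y$ and $y'$, possibly for different $k$, first differ at the index $i$. Say $y_i>y_i'$, and let $m$ be the height of $y_i$. All later terms of both tuples are at most $\lambda_{2i+1}(m-2)$. Therefore
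\begin{equation}\label{sep}
s-s'\geq\tfrac12(y_i-y_i')\geq\tfrac12\lambda_{2i}(m),
\end{equation}
and the last quantity is much larger than the radii of both charts. So a site determines $y$, $k$ and $x$, and the balls $\iota_s(B(4))$ are disjoint.

A point $x$ lies on at most $n+1$ of the hyperplanes $\{x_{\dim\sigma}=\#\sigma\}$. Consequently, \emph{the number of edges and triangles of $Y_k$ having a vertex at a given site is bounded independently of $k$.}

\emph{Step 3: the group $G$.}
Choose a negligible $\ell_k>0$ such that $\delta_k=O(\ell_k^l)$ for every $l$. Let $\beta$ be a smooth periodic function that equals $0$ on one interval and $1$ on another. For each triangle of $Y_k$, introduce an \emph{auxiliary edge}, with the same endpoints and rotation as its edge $02$, and with the label
\begin{equation}\label{stripes}
g_{02}+\beta(\xi_q/\ell_k)\,(g_{01}g_{12}-g_{02}).
\end{equation}
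This label still satisfies the first estimate in \eqref{labels}.

For an ordinary or auxiliary edge $e$, with initial site $s'$ and final site $s$, put $\hat g_e:=\iota_{s'}g_e\iota_s^{-1}$ on $\iota_s(B(3))$. We claim that all the $\hat g_e$, for all large $k$, are restrictions of finitely many compactly supported diffeomorphisms.

Write $\hat g_e=H_eU_e$, where
\[
U_e:=\iota_s\rho_e^{-1}g_e\iota_s^{-1},\qquad H_e(\xi):=\exp(\Theta_e)\xi+d_ee_q,
\]
with $\Theta_e=\sum\varphi_l(e)X_l$ and $d_e=s'-s$. This uses the fact that $\mathbb T$ fixes $e_q$. Let $m_i$ be the heights at the site $s$. Each angle $\varphi_l(e)$ is one of finitely many multiples of some $2^{-m_i}$. Along an edge, each path coordinate moves by at most one step. It follows that
\[
(\Theta_e,d_e)=\sum_{i=1}^{J+1}f_i(m_i),\qquad f_i(m)=O(\lambda_{2i}(m)^{1/2}),
\]
where the functions $f_i$ come from a finite list independent of $e$.

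Colour the edges with finitely many colours, so that edges of one colour have the same functions $f_i$, the same parities of the $m_i$, and distinct final sites. This is possible by the last sentence of Step 2. Take two edges of one colour, with final sites $s_1$ and $s_2$, and let $i$ and $m$ be as in \eqref{sep}. There are two cases.
\begin{enumerate}
\item If their $i$th heights agree, the values of $(\Theta,d)$ differ by $O(\lambda_{2i+2}(m-2)^{1/2})$, or not at all if $i=J+1$. The sites are at least $\frac12\lambda_{2i}(m)$ apart.
\item Otherwise their $i$th heights differ by at least $2$. The values differ by $O(\lambda_{2i}(m-2)^{1/2})$, and the sites are at least $\frac12\lambda_{2i-1}(m)^2$ apart.
\end{enumerate}
In both cases the difference of the values is $O(|s_1-s_2|^l)$ for every $l$.

By Whitney's extension theorem, there is a smooth compactly supported function $(\Theta,d):\RB\to\mathfrak t\times\RB$ which equals $(\Theta_e,d_e)$ on $[s-4\varepsilon_k,s+4\varepsilon_k]$ for each edge $e$ of this colour. The derivative $d'$ vanishes on the closure of the union of these intervals. This compact set is covered by finitely many components of $\{|d'|<\frac12\}$. Splitting the colour accordingly, we may arrange that $|d'|<1$ everywhere. Then
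\[
H(\xi):=\exp(\Theta(\xi_q))\xi+d(\xi_q)e_q
\]
is a diffeomorphism isotopic to the identity. On a ball containing all our charts, it agrees with a compactly supported diffeomorphism.

Next, cut off each $U_e$ so that it becomes the identity outside $\iota_s(B(4))$. By \eqref{labels}, the $C^l$ distance of the result from the identity is $O(2^{-ck}\varepsilon_k^{-l})$, which tends to $0$ for every $l$. The supports are disjoint, and there are finitely many for each $k$. So these maps assemble to one $C^\infty$ diffeomorphism $U$. The composite $HU$ restricts to every $\hat g_e$ of the given colour, which proves the claim. Let $G$ be generated by these composites, one for each colour.

\emph{Step 4: Stokes' theorem.}
Suppose that $\Psi(w)=d\eta$ for a simplicial form $\eta$ on $\Gamma_G$. Consider a simplex $\sigma$ of $Y_k$, with consecutive edges $e_1,\dots,e_m$ and last site $s$. Define $\xi(t)$ from the labels $g_{e_i}$ by \eqref{bary2}, and take the germs of $(\hat g_{e_1},\dots,\hat g_{e_m})$ at $\iota_s\xi(t)$. This gives a smooth simplex in $\Delta^m\times\Gamma_G^{(m)}$. For $m=n-1$, let $\hat\eta(\sigma)$ be the integral of $\eta$ over it.

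The charts $\iota_s$ of $Y_k$ are homotheties with a common ratio. So for $m=n$, the integral of $\Psi(w)$ is $F_w'(g_{e_1},\dots,g_{e_n})$. This vanishes on simplices that are degenerate in $Z_k$, since the integrand is then pulled back from $\Delta^{n-1}$. By \eqref{same}, it therefore suffices to show that $F'_w(z_k')$ is negligible.

Consider the $(n-1)$-tuples whose entries are generators of $G$ or products of two generators. Each tuple defines a smooth section $\RB^q\to\Gamma_G^{(n-1)}$, along which $\eta$ pulls back to a smooth form on $\Delta^{n-1}\times\RB^q$. There are finitely many such forms, so they have a common $C^1$ bound over a ball containing our charts. In particular, $\hat\eta$ is uniformly bounded.

By Stokes' theorem, $F_w'(\sigma)$ equals $\hat\eta(\partial\sigma)$ except for a discrepancy on each inner face. There the true face has an entry $\hat g_{01}\hat g_{12}$, whereas $\hat\eta$ uses $\hat g_{02}$. The two parametrisations $\xi(t)$ differ by $O(\delta_k)$ in $C^1$. To compare the two pullbacks of $\eta$, use a third tuple, which has the auxiliary edge \eqref{stripes} in this position. Every point of $\iota_s(B(1))$ lies within $O(\ell_k)$ of a point where the germ of the third tuple equals that of the first. It also lies within $O(\ell_k)$ of a point where the germ of the third tuple equals that of the second. At such points the corresponding pullbacks of $\eta$ coincide. By the common $C^1$ bound, the first two pullbacks differ by $O(\ell_k)$ throughout $\iota_s(B(1))$. Hence
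\[
|F'_w(z_k')|\leq C\,\mathrm{mass}(\partial z_k')+C\ell_k\,\mathrm{mass}(z_k'),
\]
which is negligible.

For $J=0$ and $w\in W_q$, attach to the point $\iota_s\xi(t)$ the frame whose matrix is the $a(t)$ of \eqref{bary}. This is compatible with faces, because $D\hat g_e=Dg_e$ at corresponding points. These frames stay in a compact set, and the integral of $\Psi_1(w)$ is $F_w$. The same argument then applies on the frame groupoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $j$ as in Lemma \ref{kernel}. By Proposition \ref{twisted} and Theorem \ref{lazard}, there are finitely many cycles dual to homogeneous bases of $H^{>0}(\WW)$ and of $H^{>0}(W_q)$. Let $G$ be generated by the groups that Proposition \ref{packing} assigns to them. Exactness passes to open subgroupoids, and the class $1$ is never exact. So $\chi_1$ is injective for $\Gamma_G$, and the kernel of $\chi$ is contained in $\RB\wp$. Both conclusions persist if $G$ is enlarged.

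For $q$ even, we detect $\wp$ by a classical example (see \cite[\S2]{Hur}). Thurston \cite{Th74} proved that the homotopy fibre of $B\Gamma_2\to B\mathrm O(2)$ is $3$-connected. So $\mathbb{CP}^2$ carries a smooth Haefliger structure whose normal bundle is the tautological plane bundle. The product structure on $X=(\mathbb{CP}^2)^{q/2}$ has nonzero top Pontryagin class. Represent it by a smooth, orientation preserving cocycle on a finite open cover. After shrinking the cover, the values of the cocycle are germs of finitely many compactly supported diffeomorphisms. Add these to $G$. The cocycle and a partition of unity pull simplicial forms on $\Gamma_G$ back to forms on $X$, and they carry $\Psi(\wp)$ to a top Pontryagin form. Thus $\Psi(\wp)$ is not exact, and $\chi$ is injective for $\Gamma_G$.

Finally, let $G$ act on $S^q=\RB^q\cup\{\infty\}$. Choose a closed oriented surface $\Sigma$ whose fundamental group surjects onto $G$, and put
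\[
M:=\tilde\Sigma\times_{\pi_1(\Sigma)}S^q,
\]
with its suspension foliation. The restriction of the holonomy groupoid of $M$ to the open subset $\RB^q$ of a fibre is $\Gamma_G$. By Proposition \ref{charmap}, the maps $\chi$ and $\chi_1$ of $M$ restrict to those of $\Gamma_G$. They are therefore injective.
\end{proof}

\end{document}
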